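\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}\,}
\begin{document}

\begin{titlepage}
\begin{center}
{\bf\LARGE Connected and Disconnected Parton Degrees of Freedom at Arbitrary Twist}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

\begin{abstract}
The path-integral classification of partons into valence, connected sea and
disconnected sea has so far been supplied with evolution equations only at
twist two. We extend it to every twist and every order in $\alpha_s$. The
operator product expansion and the evolution are shown to be triangular in the
set of valence lines which pass through the operator. The connected sea is
therefore decoupled from all pure disconnected-sea and gluon matrix elements,
although from twist four on it couples to correlations between the valence and
the sea. We also determine when the individual insertions evolve with the
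anomalous dimensions of ordinary QCD. For operators with at most $2k$ quark
fields this holds to all orders if $2k\le N_f$, and the bound is sharp. For
$2k>N_f$ a new exponent appears at one loop, and for $N_f+2\le 2k\le 2N_f+2$
the mixing matrix cannot be diagonalized. We give the evolution equations of
all insertions of the twist-four, four-quark operators in the second moment of
$F_2$. They exhibit the new exponent for three flavors and an extra
$\ln\alpha_s$ for two.
\end{abstract}
\vfill
\end{titlepage}

\section{Introduction}

The violation of the Gottfried sum rule~\cite{nmc} and the Drell-Yan
measurements of $\bar d/\bar u$~\cite{seaquest} show that the nucleon sea is
not produced by gluon splitting alone. The Euclidean path integral accounts
for this with two kinds of sea partons~\cite{ld94}. The connected sea (CS)
lives on the quark lines which join the nucleon source to the sink, and the
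disconnected sea (DS) lives on closed loops. Liu~\cite{liu00} carried out the
operator product expansion (OPE) in this formalism and found that the CS
evolves like the valence, with no input from the DS or the gluons. The
equations were later written at next-to-next-to-leading order~\cite{liu17} and
the classification was carried over to quasi-distributions~\cite{liu20}. It is
now used in a global fit~\cite{ct18cs} and in the analysis of generalized
parton distributions~\cite{gpd}.

These results concern twist two. Ref.~\cite{liu00}, citing a remark of Guo and
Qiu, left open what becomes of the separate evolution at higher twist. The
question matters because lattice calculations of the hadronic tensor proceed
insertion by insertion, at momentum transfers where power corrections are
large~\cite{liang}. The twist-two argument does not answer it. A four-quark
operator can be connected through one pair of fields and disconnected through
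the other, and the equation of motion turns gluons into quarks.

In this paper we obtain two results. First, we identify the classification
which survives at all twists and prove its decoupling property to all orders.
Second, we find the exact range in which the separate insertions need no
anomalous dimensions beyond those of ordinary QCD, and show what happens
outside it.

Several of the tools are borrowed. We isolate Wick contractions with the
auxiliary flavors of partially quenched QCD~\cite{pq}. For the four-quark
operators of weak decays, Buras and Silvestrini used distinct flavors to find
scale-independent sums of contractions~\cite{bs}, and Golterman and Pallante
studied partially quenched penguins~\cite{gp}. Exotic flavor channels have been
used to protect twist-four operators from mixing~\cite{cap,goe}. Operators
which vanish for the sea flavors but not in the partially quenched theory are
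known in chiral perturbation theory~\cite{sv}. Finally, the idea that a
continuation in the number of flavors produces degeneracies and logarithms
comes from the theory of critical phenomena~\cite{cardy}. That mechanism makes
a logarithm possible. To show that one is present in QCD requires the dynamical
argument given below.

Section 2 defines the insertions. Section 3 contains the OPE, the evolution
equations and the proofs of the two results. Section 4 works out the
consequences, including explicit twist-four equations, and Section 5 is the
conclusion.

\section{Path-Integral Formalism}

The Euclidean hadronic tensor $\widetilde W_{\mu\nu}$ is obtained from the
four-point function $\langle O_N J_\mu J_\nu\bar O_N\rangle$, divided by the
nucleon two-point function~\cite{ld94,liu00}. Here $O_N$ is a three-quark
interpolation field, which we take to be renormalized at a fixed scale. After
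the quarks are integrated out, the gauge field has the measure
\begin{equation}\label{measure}
d[A]\,e^{-S_g}\prod_{f=1}^{N_f}\det(\gamma\cdot D+m_f),
\end{equation}
and the correlator is a sum over the pairings $\sigma$ of quark fields with
antiquark fields. For any inserted operator $O$, local or not, let
$\langle O\rangle_\sigma$ be the contribution of one pairing, including its
Fermi sign. The masses of the propagators are part of the specification of
$\sigma$.

Label the three fields of the source by $i=1,2,3$ and define
\begin{equation}\label{I}
I(\sigma)=\{\,i:\ \mbox{source field $i$ is paired with a field of $O$}\,\},
\qquad r(\sigma)=|I(\sigma)|.
\end{equation}
Thus $r$ counts the valence lines which pass through $O$. For a quark
bilinear, $r=1$ is the connected insertion (C.I.) and $r=0$ is the disconnected
insertion (D.I.). Gluon operators have $r=0$. In the nucleon $r\le3$, however
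many fields $O$ contains.

To treat a single pairing as a correlation function, we add auxiliary quark
flavors to QCD, each with a commuting ghost partner of the same mass~\cite{pq}.
Their determinants cancel, so that Eq.~(\ref{measure}) is unchanged. We call
this the enlarged theory, and take as many auxiliary flavors as are needed. Now
give each propagator of $\sigma$ its own auxiliary flavor. The relabeled fields
can be paired in only one way, and hence
\begin{equation}\label{single}
\langle O\rangle_\sigma=
\langle O_N^\sigma\,O^\sigma\,\bar O_N^\sigma\rangle_{\rm enlarged}.
\end{equation}
The common two-point function in the denominator is left implicit. Equation
(\ref{single}) is an identity on every gauge configuration.

\begin{table}[ht]
\centering
\begin{tabular}{cllcl}
\hline
class & position of the currents & flavors & $r$ & Fig.\ in \cite{liu00}\\
\hline
$H_i$ & both on line $i$ & $(\bar\alpha'\beta)(\bar\beta\alpha)$ & 1 & 1(a), 1(b)\\
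$D_f$ & both on one loop & $(\bar\beta\beta')(\bar\beta'\beta)$ & 0 & 1(c)\\
$E_{ij}$ & on lines $i\ne j$ & $(\bar\alpha'\alpha)(\bar\beta'\beta)$ & 2 & 2(a)\\
$F_{if}$ & on line $i$ and on a loop & $(\bar\alpha'\alpha)(\bar\beta\beta)$ & 1 & 2(b)\\
$G_{ff'}$ & on two loops & $(\bar\beta\beta)(\bar\beta'\beta')$ & 0 & \\
\hline
\end{tabular}
\caption{The insertions of two currents. Greek letters denote distinct
auxiliary flavors, and $f,f'$ specify the masses in the loops.}
\end{table}

Table 1 lists the pairings of two currents. The two time orderings of the
connected handbag $H$ define $q_{v+cs}$ and $\bar q_{cs}$, and $D$ defines the
DS. The other three classes are the cat's ears. Every current in the table is a
conserved current of the enlarged theory. Each class is therefore separately
gauge invariant, and is conserved and finite when the currents are apart.

\section{Operator Product Expansion}

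We use the standard theorems that composite operators are renormalized by local
counterterms and that products of currents have an OPE, with both constructed
graph by graph to all orders~\cite{collins}. They apply to the enlarged theory,
whose graphs differ from those of QCD only in their flavor factors. As in every
application of the OPE to hadrons, these operator relations are taken to hold
inside nonperturbative correlators. The scheme is assumed to be mass independent
and flavor blind. Operators which vanish by the equations of motion, or in four
dimensions, are removed in the usual way.

Let $A$ label the spinor, color, derivative and gluon structure of a local
gauge-invariant operator $O_A$ whose flavor indices are left open. We shall show
that
\begin{align}
\langle J_\mu(x)J_\nu(0)\rangle_\sigma&\sim
\sum_B\ \sum_{\sigma':\,I(\sigma')\supseteq I(\sigma)}
C_{\mu\nu}^{\sigma,B\sigma'}(x)\,\langle O_B\rangle_{\sigma'},\label{ope}\\
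\frac{d}{d\ln\mu}\langle O_A\rangle_\sigma&=
-\sum_B\ \sum_{\sigma':\,I(\sigma')\supseteq I(\sigma)}
\gamma_{A\sigma,B\sigma'}\,\langle O_B\rangle_{\sigma'}.\label{rg}
\end{align}
{\it These equations hold at every twist and to all orders in $\alpha_s$. The
coefficients are perturbative and independent of the wave function and momentum
of the target. Only operators of twist at least $2r(\sigma)$ occur on the
right-hand sides.}

Consider a graph which contributes a term $O_B$ to the OPE, or to the
counterterm of $O_A$. Since gluon vertices conserve flavor, each open quark line
gives a Kronecker delta. It may carry a flavor index of the original operator to
a field of $O_B$. It may join two indices of the original operator. Or it may
join two fields of $O_B$, whose common flavor is then summed over all flavors of
the theory. We call such a product of deltas a flavor diagram $d$. A closed
line gives a sum over the $N_f$ sea flavors, because the auxiliary quarks cancel
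against their ghosts. The equations of motion have the same flavor structure.
Therefore
\begin{equation}\label{gamma}
\frac{d}{d\ln\mu}O_A=-\gamma\,O_A,\qquad
\gamma\,O_A=\sum_{B,d}\gamma_{AB}^{\,d}\ d\cdot O_B ,
\end{equation}
with the same coefficients $\gamma^{\,d}_{AB}$ in QCD and in the enlarged
theory. Mass insertions multiply lines by powers of their masses and do not
change any flavor. The OPE has the same form.

We insert Eq.~(\ref{gamma}) in Eq.~(\ref{single}) and contract the fields of
$d\cdot O_B$. A flavor-summed pair either lies on a quark line whose flavor is
already fixed, or belongs to a closed loop made only of such pairs. In the first
case the sum has a single term. In the second it reduces to the sum over sea
flavors. The result is thus a sum of single pairings
$\langle O_B\rangle_{\sigma'}$ with the coefficients $\gamma_{AB}^{\,d}$. This
shows that the equations close.

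Now let $i\in I(\sigma)$. The auxiliary flavor of source field $i$ belongs to a
propagator which ends on the operator, so this flavor does not occur in the sink
$O_N^\sigma$. The source and the sink are not altered when the operator is
replaced by $d\cdot O_B$. Source field $i$ must then be paired with a field of
$O_B$, which is to say $i\in I(\sigma')$. This gives the restriction on the sums
in Eqs.~(\ref{ope}) and (\ref{rg}).

Finally, $O_B$ must contain at least $r$ quark and $r$ antiquark fields. Define
twist as the dimension minus $j_1+j_2$ for the Lorentz representation
$(j_1,j_2)$. A quark field or a field strength adds at least one unit of twist
and a derivative at least zero. Hence the twist of $O_B$ is at least $2r$, and
the proof is complete.

The matrix elements in the nucleon thus form four layers, $r=3,2,1,0$, each of
which is driven only by itself and by those of larger $r$. The valence and the
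CS have $r=1$. The DS, the gluons, and all correlations among them have $r=0$.
{\it No $r=0$ matrix element enters the expansion or the evolution of the CS at
any twist.}

\subsection{Operator Mixing and the Number of Flavors}

At twist two, more is true: the separate insertions evolve with the familiar
non-singlet and singlet anomalous dimensions. To see how far this extends,
consider a family of operators which is closed under mixing and contains at most
$k$ quark-antiquark pairs. All operators of a given spin and of twist $\tau$
form such a family, with $k=\lfloor\tau/2\rfloor$. From now on we omit the terms
of $\gamma$ proportional to quark masses, which only connect operators to others
of lower dimension.

Let $\gamma_{\rm QCD}$ be the matrix (\ref{gamma}) on the family built from the
$N_f$ sea flavors. Let $\gamma_{\rm ins}$ be the corresponding matrix in the
enlarged theory. By Eq.~(\ref{single}), $\gamma_{\rm ins}$ governs the individual
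insertions. Our second result is the following.

\begin{itemize}
\item[(a)] {\it If $2k\le N_f$, then to all orders $\gamma_{\rm QCD}$ determines
$\gamma_{\rm ins}$ and the two have the same minimal polynomial. In particular
they have the same eigenvalues.}
\item[(b)] {\it If $k\ge2$ and $2k>N_f$, there is a family of twist $2k$, closed
at one loop, on which the one-loop $\gamma_{\rm ins}$ has an eigenvalue strictly
below all those of $\gamma_{\rm QCD}$.}
\item[(c)] {\it If in addition $N_f+2\le2k\le2N_f+2$, this eigenvalue has a
nontrivial Jordan block, although $\gamma_{\rm QCD}$ is diagonalizable on the
family.}
\end{itemize}

To prove (a), note that the product of two flavor diagrams is a flavor diagram
times a factor $N_f$ for each closed line, in both theories. For any polynomial
$p$ we therefore have $p(\gamma)=\sum_d c_d\,d$, with the same matrices $c_d$ in
both. We symmetrize the $c_d$ under permutations of identical fields, so that
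$p(\gamma)$ vanishes exactly when this sum vanishes as a tensor. A diagram from
$n$ pairs to $n'$ pairs has $n+n'\le2k$ lines. If at least $2k$ flavors are
available, we can give each line of a chosen diagram a different flavor, and
every other diagram vanishes on that component. Thus the $c_d$ can be read off
from $p(\gamma_{\rm QCD})$. Taking $p(\gamma)=\gamma$ determines
$\gamma_{\rm ins}$. Moreover, each of the conditions $p(\gamma_{\rm QCD})=0$ and
$p(\gamma_{\rm ins})=0$ is equivalent to the vanishing of all the $c_d$. This
proves (a).

The independence of the diagrams used here is a known property of the walled
Brauer algebra~\cite{brauer}. Its failure for $2k>N_f$ does not by itself imply
(b) or (c), since these depend on the actual QCD kernel.

\subsection{New Anomalous Dimensions}

Let $L_i$ and $R_i$ be the good light-cone components of the left- and
right-handed quarks of flavor $i$, so that $\bar L^jL_i$ stands for
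$\bar q_L^{\,j}\gamma_+q_{Li}$. We take the family of color-singlet products of
$k$ quark and $k$ antiquark fields of this kind, without derivatives and with as
many $L$ as $\bar L$. They have dimension $3k$, spin $k$ and twist $2k$. They
are quasi-partonic operators, whose one-loop kernel is a sum over pairs of
fields~\cite{bflk}. Write $\gamma=(\alpha_s/4\pi)\Gamma$. There are two
contributions to $\Gamma$.

The first is gluon exchange. The fields $L$ and $\bar R$ are undotted spinors,
and $\bar L$ and $R$ are dotted. In the Feynman gauge each self-energy gives
$C_F=4/3$. Exchange between two spinors of the same kind is finite, as for the
tensor current. Exchange between an undotted and a dotted spinor gives
$2\,T_m\cdot T_n$, where the $T_m$ are color charges, as the conservation of the
vector current requires. If the $k$ undotted fields are in the color
representation $\rho$, the dotted ones are in its conjugate, and the sum is
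\begin{equation}\label{G0}
\Gamma_0=2kC_F-2C_2(\rho).
\end{equation}

The second is the penguin graph. A pair of the same chirality annihilates into
$D^\mu G^a_{\mu+}$, which the equation of motion replaces by
$J^a=\sum_f(\bar L^ft^aL_f+\bar R^ft^aR_f)$. The sum runs over all flavors of the
theory. Let $K^a$ be the sum over all single contractions
\begin{equation}
\bar L^j_bL^c_i\to\delta^j_i\,(t^a)^c{}_b,\qquad
\bar R^j_bR^c_i\to\delta^j_i\,(t^a)^c{}_b ,
\end{equation}
where $b$ and $c$ are color indices. The standard penguin divergence~\cite{gw}
takes $\bar L^jt^aL_i$ into $\frac23\delta_i^jJ^a$. Hence
\begin{equation}\label{Gamma}
\Gamma=\Gamma_0+\tfrac43\,J^aK^a .
\end{equation}
No other operator of dimension three is available to a pair, so the family is
closed. In QCD we may regard the fields as fermion creation operators and use
the positive inner product of their Fock space. Then $\Gamma_0$ is hermitian and
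$K^a$ is the adjoint of multiplication by $J^a$. So $\Gamma$ is diagonalizable
in QCD, and its penguin term is non-negative.

A representation $\rho=(p,q)$ in a product of $k$ triplets and antitriplets has
$p+q\le k$ and $3C_2=(p+q)^2-pq+3(p+q)$. The smallest eigenvalue of $\Gamma_0$
is therefore
\begin{equation}\label{hk}
h_k=-\tfrac23\,k(k-1),
\end{equation}
and it is attained only for $\rho=(k,0)$ or $(0,k)$. In these cases all fields
have the same chirality. The quarks are symmetric in color and thus
antisymmetric in flavor, and so are the antiquarks.

We represent such flavor tensors by polynomials $T$ of degree $(k,k)$ in
variables $\theta_i,\bar\theta^j$, which anticommute for quarks and commute for
ghosts. Let $\Delta_L(T)$ be the left-handed operator with flavor tensor $T$ and
the symmetrizer $P_k$ as its color tensor. For quark flavors it is a combination
of $k\times k$ minors of the matrix $\bar L^jL_i$. Define $\Delta_R(T)$ in the
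same way. These operators span the eigenspace of $\Gamma_0$ with eigenvalue
$h_k$, and we denote the projector on it by $\mathcal P$. For $T$ of degree
$(k-1,k-1)$, let $\Delta^a_L(T)$ be the color octet whose color tensor is
$\sum_{m<k}t^a_mP_{k-1}$. For $k\ge2$ it vanishes only if $T$ does.

Let $\omega=\sum_f\bar\theta^f\theta_f$, and let $\tr$ be the sum of single flavor
contractions, with $\tr(\bar\theta^j\theta_i)=\delta_i^j$. On polynomials of
degree $(j,j)$,
\begin{equation}\label{sl2}
\tr(\omega T)-\omega\,\tr T=(N_f-2j)\,T
\end{equation}
in both theories. We also have
\begin{equation}\label{KJ}
K^a\Delta_L(T)=b_k\,\Delta_L^a(\tr T),\qquad
\mathcal P\,J^a\Delta^a_L(T)=b_k'\,\Delta_L(\omega T),
\end{equation}
with $b_k\ne0$ and $b_k'\ne0$, and likewise for $R$. The first relation holds
because color and flavor factorize, and the partial trace of $P_kt^a_k$ over the
last index is $\frac1k\sum_{m<k}t^a_mP_{k-1}$. The second holds because
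$t_m^at_k^a=1/3$ on symmetric color states.

We can now prove (b). In the enlarged theory take $T$ to be a monomial with $2k$
different auxiliary flavors. Then $\tr T=0$, and $\Delta_L(T)$ is an
eigenoperator of $\Gamma$ with eigenvalue $h_k$. In QCD, Eq.~(\ref{Gamma}) gives
$\Gamma\ge h_k$. Equality requires an operator $\Delta_L(T)+\Delta_R(T')$ which is
annihilated by $K^a$, so that $\tr T=\tr T'=0$. But in QCD $\tr$ is the adjoint
of $\omega$, and Eq.~(\ref{sl2}) gives
\begin{equation}
0\le\|\omega T\|^2=(N_f-2k)\,\|T\|^2 .
\end{equation}
For $2k>N_f$ this forces $T=0$, and similarly $T'=0$. All eigenvalues in QCD
thus exceed $h_k$.

\subsection{Logarithmic Mixing}

To prove (c) we construct an operator $X$ with $(\Gamma-h_k)X\neq0$ and
$(\Gamma-h_k)^2X=0$.

We first note that multiplication by $\omega$ is injective in the enlarged
theory. Indeed, the part of $T$ of lowest order in the anticommuting variables
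is multiplied by the ghost part of $\omega$, which is a nonzero ordinary
polynomial. Since $\tr$ is the transpose of such a multiplication, it is
surjective.

Put $l=N_f+1-k$ and $n=k-l$. The hypothesis of (c) says that $l\ge0$ and
$n-1=N_f-2l\ge0$. Let $T_0$ be a monomial of degree $(l,l)$ in $2l$ different sea
flavors. From $\tr T_0=0$ and Eq.~(\ref{sl2}),
\begin{equation}
\tr(\omega^nT_0)=n\,(N_f-2l-n+1)\,\omega^{n-1}T_0=0 .
\end{equation}
Hence
\begin{equation}
N_L=\Delta_L(\omega^nT_0),\qquad N_R=\Delta_R(\omega^nT_0)
\end{equation}
are eigenoperators of $\Gamma$ with eigenvalue $h_k$. In the enlarged theory they
are nonzero and linearly independent.

Let $\mathcal R$ be the inverse of $\Gamma_0-h_k$ on the range of $1-\mathcal P$,
and zero on the range of $\mathcal P$. Let $\mathcal W$ be the finite-dimensional
space of color octets $w^a$ with $k-1$ pairs and as many $L$ as $\bar L$, in which
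$2l$ fields carry the flavors of $T_0$ and the others form $n-1$ flavor-summed
pairs. It contains the nonzero element $w_0^a=\Delta_L^a(\omega^{n-1}T_0)$. The map
\begin{equation}
(\mathcal Bw)^a=K^a\,\mathcal R\,J^bw^b
\end{equation}
takes $\mathcal W$ into itself, because $K^a$ cannot contract two of the distinct
flavors of $T_0$ with each other.

The enlarged theory has no positive invariant inner product, but $\mathcal W$
inherits one from QCD. To see this, delete all terms which contain auxiliary or
ghost fields. The deletion commutes with $\mathcal B$, since a closed flavor sum
gives $N_f$ either way. It is also injective on $\mathcal W$. There are
$N_f-2l=n-1$ sea flavors not used in $T_0$, so each summed pair can be given a
flavor of its own, and the coefficients of $w$ can be read off from these terms.
In QCD, $\mathcal R\ge0$ and $K^a$ is the adjoint of $J^a$, so that
$\mathcal B\ge0$. Consequently
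\begin{equation}\label{w}
w=(\mathcal B+\tfrac34)^{-1}w_0
\end{equation}
exists in $\mathcal W$ and satisfies $(w_0,w)>0$.

Since $\tr$ is surjective, we may choose $U$ with $b_k\tr U=\omega^{n-1}T_0$. We set
\begin{equation}
X=\Delta_L(U)-\mathcal R\,J^aw^a .
\end{equation}
Then $K^aX=w_0^a-(\mathcal Bw)^a=\frac34w^a$, and Eq.~(\ref{Gamma}) gives
\begin{equation}\label{jordan}
(\Gamma-h_k)X=-(1-\mathcal P)J^aw^a+J^aw^a=\mathcal PJ^aw^a
=\kappa_LN_L+\kappa_RN_R .
\end{equation}
The last step holds because $\omega^nT_0$ is, up to a factor, the only
antisymmetric tensor made of the flavors of $T_0$ and $n$ Kronecker deltas.

It remains to show that $\kappa_L\ne0$. Only the part of $w$ which is purely
left-handed, and color symmetric in both quarks and antiquarks, contributes to
$\kappa_L$. The octet occurs once in $(k-1,0)\otimes(0,k-1)$, so this part is the
orthogonal projection of $w$ on $w_0$. Equations (\ref{KJ}) and (\ref{w}) then
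give
\begin{equation}
\kappa_L=b_k'\,\frac{(w_0,w)}{(w_0,w_0)}\ne0 .
\end{equation}
The right-hand side of Eq.~(\ref{jordan}) is therefore a nonzero eigenoperator,
which proves (c).

In the leading logarithmic approximation the evolution operator is
$\eta^{\Gamma/2\beta_0}$, where
\begin{equation}
\eta=\alpha_s(\mu)/\alpha_s(\mu_0),\qquad\beta_0=11-\tfrac23N_f .
\end{equation}
The Jordan block produces a term $\eta^{h_k/2\beta_0}\ln\eta$. This happens at
twist four for $N_f=2$, and at twist six for $N_f=3$ and $4$.

\section{Phenomenological Consequences}

The operators of QCD mix only among themselves, so a measured structure function
never requires the CS to be evolved separately. The separate equations are needed
whenever insertions are calculated or fitted one at a time. We now describe what
they imply for such work.

\subsection{Twist two, twist three and the cat's ears}

Below twist four there are no four-quark operators. By Eq.~(\ref{single}), the
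C.I. of each flavor is then the matrix element of a flavor-changing bilinear, and
it evolves with the non-singlet kernel to all orders. At twist two this
reproduces the structure of the equations in Refs.~\cite{liu00,liu17}. At twist
three it shows that the connected $u$ and $d$ quark-gluon correlations in $g_2$
each evolve without the three-gluon correlations.

The connected cat's ears $E_{ij}$ have $r=2$. They begin at twist four to all
orders, and at that twist they mix only among themselves. The restriction
$I(\sigma')\supseteq I(\sigma)$ rests on flavor conservation alone, so it also
forbids their power-divergent mixing with two-quark and gluon operators on the
lattice. This is the protection obtained in Refs.~\cite{cap,goe} from exotic
flavor channels. It holds for any sea masses.

The classes $F$ and $G$ are not protected, although Refs.~\cite{liu00,liu20} count
them as higher twist. They are the flavor classes $fl_{11}$ and $fl_{11}^g$ of
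perturbation theory, which are known to have twist-two coefficients at order
$\alpha_s^3$~\cite{vvm}. Thus $E$ is the only insertion which is power suppressed
to all orders.

\subsection{Evolution equations at twist four}

For flavor matrices $\lambda$ and $\lambda'$, define
\begin{align}
S_1(\lambda,\lambda')&=(\bar L\lambda L)(\bar L\lambda'L)
+(\bar R\lambda R)(\bar R\lambda'R),\nonumber\\
M_1(\lambda,\lambda')&=(\bar L\lambda L)(\bar R\lambda'R)
+(\bar R\lambda R)(\bar L\lambda'L),
\end{align}
and let $S_8$ and $M_8$ be the same operators with $t^a$ in both currents. The
axial combination $S_8-M_8$ enters the second moment of $F_2$ with the coefficient
$g^2/Q^2$~\cite{js}. Equation (\ref{G0}) gives
\begin{align}
\Gamma_0S_1&=-4S_8,&\Gamma_0S_8&=-\tfrac89S_1+\tfrac43S_8,\nonumber\\
\Gamma_0M_1&=4M_8,&\Gamma_0M_8&=\tfrac89M_1+\tfrac{14}3M_8 .
\end{align}
This part of the kernel is known~\cite{okawa,cap}. It agrees with the logarithms
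in Eqs.~(18)--(20) of Ref.~\cite{cap}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ccccc}
\hline
$\rho$ & $O_\rho$ & $h_\rho$ & $u_\rho$ & $v_\rho$\\
\hline
$6$ & $\frac29S_1+\frac13S_8$ & $-4/3$ & $2/9$ & $-2/9$\\
$\bar3$ & $-\frac29S_1+\frac23S_8$ & $8/3$ & $4/9$ & $4/9$\\
$1$ & $\frac4{27}M_1+\frac89M_8$ & $16/3$ & $16/27$ & $0$\\
$8$ & $-\frac4{27}M_1+\frac19M_8$ & $-2/3$ & $2/27$ & $0$\\
\hline
\end{tabular}
\caption{Eigenoperators $O_\rho$ and eigenvalues $h_\rho$ of $\Gamma_0$, and the
penguin coefficients of Eq.~(\ref{peng}).}
\end{table}

The eigenoperators are listed in Table 2. They are normalized so that
$V\equiv S_8+M_8=\sum_\rho O_\rho$, and the operator in $F_2$ is
$O_6+O_{\bar3}-O_1-O_8$. The penguin term is
\begin{equation}\label{peng}
\tfrac43J^aK^aO_\rho(\lambda,\lambda')=
u_\rho\left[V(\lambda',1)\,\tr\lambda+V(\lambda,1)\,\tr\lambda'\right]
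+v_\rho\,V(\lambda\lambda'+\lambda'\lambda,1).
\end{equation}
Here $u$ comes from the contraction within one current and $v$ from the
contraction between the two. On $(S_1,S_8,M_1,M_8)$, the identities
$\tr t^at^b=\delta^{ab}/2$ and $t^bt^at^b=-t^a/6$ give
$u=(0,\frac23,0,\frac23)$ and $v=(-\frac43,\frac29,0,0)$, from which the entries
of Table 2 follow.

Let $H_i^\rho,D^\rho_f,E^\rho_{ij},F^\rho_{if},G^\rho_{ff'}$ be the matrix elements
of $O_\rho$ with the flavor assignments of Table 1. The flavor-summed current in
Eq.~(\ref{peng}) can be placed on any propagator or on a new loop. Accordingly we
define
\begin{align}
Y_i^\rho&=2H_i^\rho+\sum_{j\ne i}E^\rho_{ij}+\sum_fF^\rho_{if},&
y_i&=\sum_\rho Y_i^\rho,\nonumber\\
Z_f^\rho&=D_f^\rho+\sum_iF^\rho_{if}+\sum_{f'}G^\rho_{ff'},&
z_f&=\sum_\rho Z_f^\rho .
\end{align}
With a dot denoting $-(4\pi/\alpha_s)\,d/d\ln\mu$, the evolution equations are
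\begin{align}
r=2:\quad&\dot E^\rho_{ij}=h_\rho E^\rho_{ij},\label{eE}\\
r=1:\quad&\dot H^\rho_i=h_\rho H_i^\rho+v_\rho\,y_i,\qquad
\dot F^\rho_{if}=h_\rho F^\rho_{if}+u_\rho\,y_i,\label{eH}\\
r=0:\quad&\dot D^\rho_f=h_\rho D_f^\rho+2v_\rho\,z_f,\qquad
\dot G^\rho_{ff'}=h_\rho G^\rho_{ff'}+u_\rho\,(z_f+z_{f'}).\label{eD}
\end{align}
As a check, the full matrix element for the quark charges $e$ is
\begin{equation}\label{sum}
2\sum_ie_i^2H_i+\sum_{i\ne j}e_ie_jE_{ij}+2\sum_{i,f}e_ie_fF_{if}
+\sum_fe_f^2D_f+\sum_{f,f'}e_fe_{f'}G_{ff'},
\end{equation}
and the penguin terms of Eqs.~(\ref{eH}) and (\ref{eD}) add up to
Eq.~(\ref{peng}) with $\lambda=\lambda'=e$.

Equation (\ref{eH}) shows why the decoupling has to be stated in terms of $r$. The
connected handbag, which contains the CS, is driven through $y_i$ by the connected
cat's ears and by the valence-loop correlations $F_{if}$, including that of the
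strange quark. Keeping only the diagrams without quark loops is consistent with the
renormalization group at twists two and three, but not at twist four. Keeping all
diagrams with $r\ge1$ is consistent at every twist.

\subsection{Scaling of the connected handbag}

Equations (\ref{eE}) and (\ref{eH}) imply
\begin{equation}\label{eY}
\dot Y_i^\rho=h_\rho Y^\rho_i+(2v_\rho+N_fu_\rho)\,y_i .
\end{equation}
For the sextet the coefficient of $y_i$ is $\frac29(N_f-2)$. For $N_f\ne2$ it
follows that
\begin{equation}\label{mode}
H^6_i+\frac{Y_i^6}{N_f-2}\ \propto\ \eta^{-2/(3\beta_0)} .
\end{equation}
Since $O_6$ is antisymmetric in flavor, $H_i^6=-F^6_{if}$ when the loop and the
line have the same mass. For degenerate quarks the left-hand side of
Eq.~(\ref{mode}) is then $\sum_{j\ne i}E^6_{ij}/(N_f-2)$.

For $N_f=3$, the eigenvalues $h$ of Eq.~(\ref{eY}) solve
\begin{equation}
\sum_\rho\frac{2v_\rho+3u_\rho}{h-h_\rho}=1 .
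\end{equation}
The numerators are positive, so all roots exceed $-4/3$. The smallest is about
$-1.23$. The term $Y_i^6$ therefore cannot supply the power in Eq.~(\ref{mode}), and
the connected handbag itself contains $\eta^{-2/27}$. By (b), this power is absent
from every three-flavor operator of the family. It must cancel in the sum
(\ref{sum}), and it would be missed if the handbag were evolved with the
eigenvalues of three-flavor QCD.

For $N_f=2$ the pole in Eq.~(\ref{mode}) becomes the logarithm of (c). Define
\begin{equation}
\hat H_i=H_i^6+\frac{10}{83}\left(\frac14Y_i^{\bar3}+\frac3{20}Y_i^1
+\frac32Y_i^8\right).
\end{equation}
Equations (\ref{eH}) and (\ref{eY}) give
$\dot{\hat H}_i=-\frac43\hat H_i-\frac{10}{83}Y_i^6$ and
$\dot Y_i^6=-\frac43Y^6_i$. With $\beta_0=29/3$ the solution is
\begin{equation}\label{log}
\hat H_i(\mu)=\eta^{-2/29}\left[\hat H_i(\mu_0)
-\frac{15}{2407}\,Y_i^6(\mu_0)\ln\eta\right].
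\end{equation}
In the isospin limit $Y_i^6=\sum_{j\ne i}E^6_{ij}$. After the sum over the
contractions with the sink, only $ud$ pairs contribute to it. The logarithm
therefore cancels in the $u-d$ combination and resides in the connected $u+d$
combination. This is the combination which experiment alone cannot separate from
the DS.

These exponents and coefficients are small, so the new terms are not large
corrections over the accessible range of $Q^2$. Their amplitudes are
nonperturbative and we have not evaluated them. For degenerate quarks they are
fixed by $E^6_{ij}$, which is a connected three-point function free of power
divergences.

\section{Conclusion}

We have extended the path-integral classification of the parton degrees of freedom
to all twists. The distinction between connected and disconnected insertions is
replaced by the set of valence lines which pass through the operator. Both the OPE
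and the evolution are triangular in this set to all orders in $\alpha_s$. As a
result, the connected sea never receives contributions from the disconnected sea or
the gluons alone, while from twist four on it does depend on their correlations with
the valence lines.

The separate insertions evolve with the anomalous dimensions of ordinary QCD as long
as the number of quark fields does not exceed $N_f$, and this bound cannot be
improved. Beyond it there are new exponents and, in the range given in (c), Jordan
blocks. With three flavors the first new exponent appears at twist four.

The new exponents and logarithms have been established at one loop, and the explicit
equations (\ref{eE})--(\ref{eD}) cover the four-quark operators of spin two. For the
higher moments, the rule of Section 3 converts any mixing kernel with open flavor
indices into equations for the separate insertions.

\end{document}
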